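\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quasitraces on exact C*-algebras are additive]{Quasitraces on exact C*-algebras are additive: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Haagerup's theorem that a 2-quasitrace on a unital exact $C^*$-algebra is a trace. From a partition of unity in the algebra we build a left invertible rectangular matrix involving the generators of a free group. We then use exactness to pass to a finite quotient of the group, and count rows and columns. Beyond elementary $C^*$-algebra theory, the proof needs only that free groups are residually finite and that 2-quasitraces extend to matrix algebras.
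\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a unital $C^*$-algebra. A map $\tau:A\to\C$ is called a \emph{1-quasitrace} if
\begin{itemize}
\item[($i$)] $\tau(x^*x)=\tau(xx^*)\ge0$ for every $x\in A$,
\item[($ii$)] $\tau(a+ib)=\tau(a)+i\tau(b)$ whenever $a$ and $b$ are self-adjoint,
\item[($iii$)] the restriction of $\tau$ to each abelian $C^*$-subalgebra is linear.
\end{itemize}
It is a \emph{2-quasitrace} if, in addition,
\begin{itemize}
\item[($iv$)] some 1-quasitrace $\tau_2$ on $M_2(A)$ satisfies $\tau_2(x\otimes e_{11})=\tau(x)$ for all $x\in A$.
\end{itemize}
Kaplansky's problem on $AW^*$-factors of type $II_1$ is equivalent to the question whether all 2-quasitraces are linear, that is, traces. Haagerup proved in 1991 that they are when $A$ is exact (cf.~\cite[Theorem 5.11]{H}). A counterexample without exactness was found in 2026 (cf.~\cite{O} and the account in \cite{BR}).

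The purpose of this paper is to give a direct proof of Haagerup's theorem (Theorem \ref{t:main}). The starting point is that linearity follows from one inequality:
\begin{equation}\label{e:goal}
a_1,a_2,a_3\ge0,\quad a_1+a_2+a_3=1\quad\Longrightarrow\quad \tau(a_1)+\tau(a_2)+\tau(a_3)\ge\tau(1).
\end{equation}
After the $a_l$ are cut into thin layers, \eqref{e:goal} becomes a statement about ranks: if positive contractions add up to $(m+2)1$, then their supports have total size at least $m\tau(1)$. One side of this comparison is a multiple of the unit, so it can be witnessed by a left invertible matrix. We write down such a matrix over $A\otimes C_r^*(\F)$, with $\F$ a free group, in Section 2. Section 3 gives the count of rows and columns for matrices over $A$, and Section 4 uses exactness to replace the first kind of matrix by the second. The steps are combined in Section 5.

We quote one result about quasitraces, the theorem of Blackadar and Handelman \cite{BH} that a 2-quasitrace extends to every $M_k(A)$. Its original proof uses $AW^*$-algebras, which play no other part here. It holds without exactness, and the proofs in \cite{H} and \cite{GR} rely on it as well.

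We end this section with the earlier proofs and the ideas taken from them.

The proof of 1991 (cf.~\cite{H}) reduces to an extreme quasitrace and completes a quotient of $A$ to an $AW^*$-factor. If this factor has no trace, a separation argument in the bidual and a semicircular system give a non-unitary isometry in its tensor product with $C_r^*(\F_\infty)$. To exclude this, the proof uses $AW^*$-ultraproducts, exactness and simplicity of $C_r^*(\F_\infty)$, and Kirchberg's theorem that exactness passes to quotients. We need none of these steps, but we keep two of Haagerup's ideas. The first is to bound an operator from below by splitting it into a creation part and a smaller annihilation part. The second is to combine exactness with Wassermann's approximation of a free group by its finite quotients \cite{W}. The splitting we use, according to the first letter of a reduced word, is that of Haagerup and Pisier \cite{HP}.

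In 1999 (cf.~\cite{HT}), Haagerup and Thorbj\o rnsen used Gaussian random matrices to reprove the consequences of the theorem for the existence of traces and for states on $K_0$; see also \cite[Section 3]{MR}. Their bound on the bottom of the spectrum is a random matrix analogue of Lemmas \ref{l:free} and \ref{l:exact} taken together.

In 2011 (cf.~\cite{BW}), Brown and Winter found a short argument under the stronger hypothesis of locally finite nuclear dimension.

In 2026 (cf.~\cite[Corollary 1.3]{GR}), Gould and Robert obtained a new proof of the full theorem, and of its known extension to lower semicontinuous $[0,\infty]$-valued quasitraces, which we do not treat. Theirs is the closest work to the present paper. They derive a Cuntz comparison theorem from the theory of selfless completely positive maps, using operator-valued semicircular elements, amalgamated free products and ultrapowers, and apply it to $M_{2^\infty}\otimes A$. They pass from ranks to values of $\tau$ by the same cutting into layers as in Lemma \ref{l:partition} (cf.~\cite[Section 4]{GR}, where \cite[Theorem 3.6]{NR} is cited for the deduction of additivity). The reduction to \eqref{e:goal} lets us replace the comparison theorem, and the theory behind it, by one explicit matrix.

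\section{An application of the free group}

The symbol $\otimes$ denotes the minimal tensor product. We write $M_{n,m}(B)$ for the $n\times m$ matrices over a unital $C^*$-algebra $B$, and call $x\in M_{n,m}(B)$ \emph{left invertible} if $yx=1$ for some $y\in M_{m,n}(B)$. This is equivalent to invertibility of $x^*x$, since $yx=1$ gives $1\le\|y\|^2x^*x$.

\begin{lem}\label{l:free}
Let $m\ge1$ be an integer, and let $b_1,\ldots,b_n\in A$ be positive contractions with $\sum_{i=1}^n b_i\ge(m+2)1$. Let $\F$ be the free group on generators $g_{ij}$, $1\le i\le n$, $1\le j\le m$, and let $\lambda$ be its left regular representation. Then
$$x=\big(b_i^{1/2}\otimes\lambda(g_{ij})\big)_{i,j}\in M_{n,m}(A\otimes C_r^*(\F))$$
is left invertible.
\end{lem}

\begin{proof}
Represent $A$ faithfully and unitally on a Hilbert space $H$, so that the entries of $x$ act on $H\otimes\ell^2(\F)$. Put $u_{ij}=\lambda(g_{ij})$. Let $P_{ij}$ and $Q_{ij}$ be the projections of $\ell^2(\F)$ onto the closed spans of the reduced words with first letter $g_{ij}$ and $g_{ij}^{-1}$, respectively. These $2nm$ projections are mutually orthogonal. The reduced form of $g_{ij}h$ begins with $g_{ij}$ exactly when that of $h$ does not begin with $g_{ij}^{-1}$, so $P_{ij}u_{ij}=u_{ij}(1-Q_{ij})$. Hence $x=y+z$, where
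$$y=\big(b_i^{1/2}\otimes P_{ij}u_{ij}\big)_{i,j},\qquad z=\big(b_i^{1/2}\otimes u_{ij}Q_{ij}\big)_{i,j}.$$
By orthogonality of the $P_{ij}$, the matrix $y^*y$ is diagonal, and by orthogonality of the $Q_{ij}$, so is $zz^*$. The diagonal entries satisfy
\begin{align*}
(y^*y)_{jj}&=\sum_{i=1}^n b_i\otimes(1-Q_{ij})\ \ge\ \sum_{i=1}^n b_i\otimes1-1\otimes\sum_{i=1}^nQ_{ij}\ \ge\ m+1,\\
(zz^*)_{ii}&=\sum_{j=1}^m b_i\otimes u_{ij}Q_{ij}u_{ij}^*\ \le\ m.
\end{align*}
Therefore $\|x\xi\|\ge\|y\xi\|-\|z\xi\|\ge(\sqrt{m+1}-\sqrt m)\|\xi\|$ for every $\xi\in(H\otimes\ell^2(\F))^m$, and $x^*x$ is invertible.
\end{proof}

\section{Quasitraces on matrix algebras}

By ($i$) and ($iii$), a 1-quasitrace restricts to a positive linear functional on each abelian $C^*$-subalgebra. In particular it is additive and order preserving on commuting self-adjoint elements.

\begin{pro}[{\cite[II.4.1]{BH}}]\label{p:BH}
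If $\tau$ is a 2-quasitrace on $A$, then for every $k\ge2$ there is a 1-quasitrace $\tau_k$ on $M_k(A)$ with $\tau_k(x\otimes e_{11})=\tau(x)$ for all $x\in A$.
\end{pro}

\begin{lem}\label{l:count}
Let $\tau$ be a 2-quasitrace on $A$, let $f_1,\ldots,f_n\in A_+$, and put $f=\diag(f_1,\ldots,f_n)$. If $fx=x$ for some left invertible $x\in M_{n,m}(A)$, then
$$m\,\tau(1)\le\sum_{i=1}^n\tau(f_i).$$
\end{lem}

\begin{proof}
Put $v=x(x^*x)^{-1/2}$. Then $v^*v=1_m$, and $p=vv^*$ is a projection with $fp=p$. Thus $f$ commutes with $p$, and $f-p=(1-p)f(1-p)\ge0$.

Regard these matrices as elements of $M_k(A)$, $k=m+n$, by adding zero rows and columns. For $a\in A_+$, condition ($i$) applied to $a^{1/2}\otimes e_{i1}$ gives $\tau_k(a\otimes e_{ii})=\tau(a)$. So by ($iii$), the value of $\tau_k$ on a positive diagonal matrix is the sum of the values of $\tau$ on its entries. Hence
\[
m\,\tau(1)=\tau_k(v^*v)=\tau_k(p)\le\tau_k(f)=\sum_{i=1}^n\tau(f_i).\qedhere
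\]
\end{proof}

\section{Exactness and finite quotients}

By definition, $A$ is \emph{exact} if the kernel of the surjection $A\otimes B\to A\otimes(B/J)$ equals $A\otimes J$ for every $C^*$-algebra $B$ and every closed two-sided ideal $J$ of $B$. We apply this only to the full group $C^*$-algebra $B=C^*(\F)$ of a finitely generated free group $\F$, with $J$ the kernel of $\lambda:C^*(\F)\to C_r^*(\F)$.

The group $\F$ is residually finite: it has a decreasing sequence of normal subgroups $N_k$ of finite index with trivial intersection. (Embed $\F$ in $SL(2,\Z)$ and reduce modulo $2^k$.) Let $\pi_k$ be the representation of $C^*(\F)$ by left translations on $\ell^2(\F/N_k)$, and let $\tr$ denote the normalized trace of a complex matrix. For $g\in\F$, the number $\tr(\pi_k(g))$ is $1$ if $g\in N_k$ and $0$ otherwise. So the states $\tr\circ\pi_k$ converge to $\langle\lambda(\cdot)\delta_1,\delta_1\rangle$ at every element of $\F$, and hence at every element of $C^*(\F)$. In particular,
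\begin{equation}\label{e:rf}
\lim_{k\to\infty}\tr(\pi_k(e))=0,\qquad e\in J.
\end{equation}

We identify $M_{n,m}(A\otimes B)$ with $M_{n,m}(A)\otimes B$. For a matrix $x$ over $A\otimes C^*(\F)$ and a representation $\pi$ of $C^*(\F)$, we write $x_\pi=(\id\otimes\pi)(x)$.

\begin{lem}\label{l:exact}
Assume that $A$ is exact. Let $x\in M_{n,m}(A\otimes C^*(\F))$ be such that $x_\lambda$ is left invertible, and let $0<\varepsilon<1$. Then there are a unital representation $\pi:C^*(\F)\to M_d(\C)$ and an isometry $w\in M_{d,r}(\C)$ with $r\ge(1-\varepsilon)d$ such that
$$x_\pi(1\otimes w)\in M_{n,m}(A)\otimes M_{d,r}(\C)=M_{nd,mr}(A)$$
is left invertible.
\end{lem}

\begin{proof}
Lift a left inverse of $x_\lambda$ to $y\in M_{m,n}(A\otimes C^*(\F))$, and put $z=1-yx$. Then $z_\lambda=0$, so $z\in M_m(A)\otimes J$ by exactness. An approximate unit of $J$ therefore contains a positive contraction $e$ with
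$$\|z(1\otimes(1-e))\|<\tfrac12.$$
By \eqref{e:rf}, there is a unital representation $\pi:C^*(\F)\to M_d(\C)$ with $\tr(\pi(e))<\varepsilon/2$. Fewer than $\varepsilon d$ eigenvalues of $\pi(e)$, counted with multiplicity, can exceed $\frac12$. Let $\mu_1,\ldots,\mu_r\in[0,\frac12]$ be the others, so that $r\ge(1-\varepsilon)d$, and let the columns of $w$ be corresponding orthonormal eigenvectors. Then
$$w=(1-\pi(e))\,w\,\diag\big((1-\mu_1)^{-1},\ldots,(1-\mu_r)^{-1}\big),$$
and the diagonal matrix has norm at most $2$. Hence $\|z_\pi(1\otimes w)\|<1$. It follows that
$$(1\otimes w^*)\,y_\pi\,x_\pi(1\otimes w)=1-(1\otimes w^*)\,z_\pi(1\otimes w)$$
is invertible in $M_{mr}(A)$, so $x_\pi(1\otimes w)$ is left invertible.
\end{proof}

\section{The main result}

\begin{lem}\label{l:rank}
Let $\tau$ be a 2-quasitrace on a unital exact $C^*$-algebra $A$, and let $m\ge1$ be an integer. Suppose that $b_1,\ldots,b_n$ and $f_1,\ldots,f_n$ are positive contractions in $A$ with $\sum_{i=1}^nb_i\ge(m+2)1$ and $f_ib_i=b_i$ for all $i$. Then
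$$m\,\tau(1)\le\sum_{i=1}^n\tau(f_i).$$
\end{lem}

\begin{proof}
Let $0<\varepsilon<1$. By Lemma \ref{l:free}, we can apply Lemma \ref{l:exact} to the matrix $(b_i^{1/2}\otimes g_{ij})_{i,j}$ over $A\otimes C^*(\F)$. This gives a left invertible matrix
$$\big(b_i^{1/2}\otimes\pi(g_{ij})w\big)_{i,j}\in M_{nd,mr}(A),\qquad r\ge(1-\varepsilon)d.$$
Since $f_ib_i^{1/2}=b_i^{1/2}$, it is unchanged by left multiplication by $\diag(f_1\otimes1_d,\ldots,f_n\otimes1_d)$. Lemma \ref{l:count} now gives $mr\,\tau(1)\le d\sum_{i=1}^n\tau(f_i)$. Divide by $d$ and let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{l:partition}
Let $\tau$ be a 2-quasitrace on a unital exact $C^*$-algebra $A$. If $a_1,a_2,a_3\in A_+$ have sum $1$, then $\tau(a_1)+\tau(a_2)+\tau(a_3)\ge\tau(1)$.
\end{lem}

\begin{proof}
Fix an integer $N\ge3$, and define continuous functions on $[0,1]$ by
$$h_k(t)=\min\{1,\max\{0,Nt-k+1\}\},\qquad k=0,1,\ldots,N.$$
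Thus $h_0=1$, and for $k\ge1$, $h_k(t)$ is the length of $[0,Nt]\cap[k-1,k]$. Consequently
$$h_{k-1}h_k=h_k,\qquad \sum_{k=1}^Nh_k(t)=Nt,\qquad\sum_{k=1}^Nh_{k-1}(t)\le1+Nt.$$
The positive contractions $h_k(a_l)$, $1\le k\le N$, $1\le l\le3$, add up to $N1$. Apply Lemma \ref{l:rank} to them, with $m=N-2$ and with the $h_{k-1}(a_l)$ in the role of the $f_i$. Since $\tau$ is a positive linear functional on each $C^*(1,a_l)$, we get
$$(N-2)\,\tau(1)\le\sum_{l=1}^3\sum_{k=1}^N\tau(h_{k-1}(a_l))\le3\,\tau(1)+N\sum_{l=1}^3\tau(a_l).$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{thm}[Haagerup]\label{t:main}
Let $A$ be a unital exact $C^*$-algebra and let $\tau$ be a 2-quasitrace on $A$. Then $\tau$ is a trace.
\end{thm}

\begin{proof}
For self-adjoint $a,b\in A$, consider the real number
$$\Delta(a,b)=\tau(a)+\tau(b)-\tau(a+b).$$
Suppose first that $a,b\ge0$ and $a+b\le1$. Then $\tau(1-a-b)=\tau(1)-\tau(a+b)$ by ($iii$), so Lemma \ref{l:partition}, applied to $a$, $b$ and $1-a-b$, gives $\Delta(a,b)\ge0$.

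By ($iii$) again, $\Delta(a,b)$ is unchanged when real multiples of $1$ are added to $a$ and $b$, and $\Delta(ta,tb)=t\Delta(a,b)$ for $t\in\R$. Adding large scalars and then scaling down, we conclude that $\Delta(a,b)\ge0$ for all self-adjoint $a$ and $b$. Taking $t=-1$ shows that $\Delta(a,b)=0$.

Thus $\tau$ is real linear on the self-adjoint part of $A$, and by ($ii$) it is complex linear on $A$. Finally, ($i$) shows that $\tau$ is positive and, by polarization, that $\tau(xy)=\tau(yx)$ for all $x,y\in A$.
\end{proof}

\begin{cor}[Haagerup]
A unital exact $C^*$-algebra that is stably finite admits a tracial state.
\end{cor}

\begin{proof}
A stably finite unital $C^*$-algebra carries a 2-quasitrace with $\tau(1)=1$ (cf.~\cite{BH}). Apply Theorem \ref{t:main}.
\end{proof}

\begin{thebibliography}{MR}

\bibitem[BH]{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on $C^*$-algebras}, J. Funct. Anal. \textbf{45} (1982), 297--340.

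\bibitem[BR]{BR} B. Blackadar and M. R\o rdam, \emph{On the OpenAI resolution of the quasitrace problem for $C^*$-algebras}, preprint (2026), arXiv:2612.08292.

\bibitem[BW]{BW} N. P. Brown and W. Winter, \emph{Quasitraces are traces: a short proof of the finite-nuclear-dimension case}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{33} (2011), 44--49.

\bibitem[GR]{GR} M. Gould and L. Robert, \emph{Regularity and selfless cp maps}, preprint (2026), arXiv:2610.34000.

\bibitem[H]{H} U. Haagerup, \emph{Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92; arXiv:1403.7653.

\bibitem[HP]{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

\bibitem[HT]{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{Random matrices and $K$-theory for exact $C^*$-algebras}, Doc. Math. \textbf{4} (1999), 341--450.

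\bibitem[MR]{MR} H. O. Milh\o j and M. R\o rdam, \emph{Around traces and quasitraces}, arXiv:2309.17412.

\bibitem[NR]{NR} P. W. Ng and L. Robert, \emph{Sums of commutators in pure $C^*$-algebras}, M\"unster J. Math. \textbf{9} (2016), 121--154.

\bibitem[O]{O} OpenAI, \emph{A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[W]{W} S. Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
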